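\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,tikz}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Small unitary $3$-designs from triply transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

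\begin{abstract}
We construct exact, equal-weight unitary $3$-designs in $U(d)$ with $O(d^9)$ elements whenever $d-1$ is an odd prime power, and with $O(d^8)$ elements when $d+1$ is a prime power as well.
The best previous bound known to us is $O(d^{12})$, which is nonconstructive and requires weights.
Our method uses a triply transitive group to promote a projective $3$-design made of orthonormal bases to a unitary $3$-design.
We obtain suitable bases first from quadratic residues, and then from a cuspidal representation of $\PGL_2(\F_q)$.
\end{abstract}

\section{Introduction}

How many unitary matrices does it take to reproduce the low moments of Haar measure exactly?
A finite subset of $U(d)$ that does so through order $t$ is called a \emph{unitary $t$-design}.
These sets stand in for random unitaries in benchmarking, tomography and cryptography, and their size determines how much randomness such tasks consume; see~\cite{GAE,RS,Anand}.
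For fixed $t$, Roy and Scott~\cite{RS} showed that a design needs $\Omega(d^{2t})$ elements, and they used Carath\'eodory's theorem to show that $O(d^{4t})$ suffice if weights are allowed.
When $t=2$ and $d$ is a prime power, subgroups of the Clifford group do much better, with $d^5-d^3$ elements~\cite{GAE}.
When $t=3$, the bounds of Roy and Scott read
\[
\tfrac12 d^2(d^4-3d^2+6)\qquad\text{and}\qquad \left(\tfrac1{36}+o(1)\right)d^{12},
\]
and we know of no infinite family in the literature that improves the exponent $12$.

The standard explicit $3$-designs are far larger than this.
Webb~\cite{Webb} and Zhu~\cite{Zhu} proved that the multiqubit Clifford groups are $3$-designs, but their order is $d^{\Theta(\log d)}$.
Webb pointed out the distance between this and the lower bound, and proposed a search for small designs outside the Clifford group.
Other groups are of little help, since a finite group can be a $3$-design only when $d$ is a power of two, apart from finitely many dimensions~\cite{BNRT}.
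Products of finite groups give further examples~\cite{KKSZ}.
Bannai, Nakata, Okuda and Zhao~\cite{BNOZ} found a recursive construction for all $d$ and $t$, for which we know no size bound that is polynomial in $d$.

In this paper, we give an infinite family of explicit $3$-designs that have polynomial size and beat the Roy--Scott upper bound by a power of $d$.
Specifically, we achieve $O(d^9)$ elements for $d=q+1$ and every odd prime power $q$ (Theorem~\ref{thm:nine}), and $O(d^8)$ elements when $d-1$ and $d+1$ are both odd prime powers (Theorem~\ref{thm:eight}).
No weights are needed in either case.
The second family is infinite if there are infinitely many twin primes.
We do not reach the lower bound, and the optimal exponent remains open.

Figure~\ref{fig:plan} summarizes the method.
Averaging over diagonal unitaries, and then over a triply transitive group of permutation matrices, leaves only a bounded number of operators to control.
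All of them are controlled by one condition on a family of orthonormal bases, namely that its vectors form a projective $3$-design.
Our matrices therefore have the form
\[
(\text{change of basis})\cdot(\text{permutation})\cdot(\text{diagonal}).
\]
Metger, Poremba, Sinha and Yuen~\cite{MPSY} used a similar product, with a Clifford unitary in place of the change of basis, to obtain \emph{approximate} designs.
Exactness through successive subgroup averages is also the principle behind~\cite{BNOZ,KKSZ}.

Projective designs made of bases go back to mutually unbiased bases and to Roy and Scott~\cite{RSbases}.
Our first family follows the approach of Kuperberg~\cite{Kup} and Iosue et al.~\cite{IMEG}, which treats moduli and phases separately.
Our second family consists of eigenbases of abelian subgroups.
Such bases were studied for the Weil representation by Gurevich, Hadani and Sochen~\cite{GHS}, and Bondarenko and Mitin~\cite{BM} recently used eigenbases of Weil operators in dimension $(p-1)/2$ to construct small spherical $7$-designs.
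That work is the closest precedent for the identity we prove in dimension $q-1$.

Section~2 fixes notation and provides the diagonal matrices.
In Section~3, we reduce the problem to one about orthonormal bases, and in Section~4 we solve that problem with quadratic residues.
Section~5 establishes an identity for cuspidal representations, which Section~6 turns into the smaller designs.

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[box/.style={draw,text width=3.6cm,align=center,minimum height=1.2cm}]
\node[box] (a) at (0,0) {$O(d^3)$ or $O(d^2)$\\ orthonormal bases};
\node[box] (b) at (4.6,0) {$O(d^3)$ M\"obius\\ transformations};
\node[box] (c) at (9.2,0) {$O(d^3)$ diagonal\\ unitaries};
\node[box] (u) at (4.6,-2.1) {unitary $3$-design};
\draw[thick,->] (a) -- (u);
\draw[thick,->] (b) -- (u);
\draw[thick,->] (c) -- (u);
\end{tikzpicture}
\end{center}
\caption{The three factors of our designs.}\label{fig:plan}
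\end{figure}

\section{Preliminaries}

We first recall three kinds of designs. More background appears in~\cite{RS,RSbases,IMEG}.
Throughout, $d\geq4$, and $\{e_k\}_{k\in\Omega}$ is the standard basis of $\C^d$, indexed by a set $\Omega$ of size $d$.
We write $\one[\,\cdot\,]$ for the indicator of a statement.

\subsection{Unitary designs}
Operators on $(\C^d)^{\otimes3}$ are matrices indexed by triples $x,y\in\Omega^3$, and $E_{x,y}$ denotes the corresponding matrix unit.
Write $x\sim y$ when $y$ is a reordering of $x$.
Each $\sigma\in S_3$ permutes the tensor factors through the matrix
\[
(W_\sigma)_{x,y}=\one[y_i=x_{\sigma(i)}\text{ for all }i],
\]
and we put $W=\sum_{\sigma\in S_3}W_\sigma$. Thus, $W_{x,y}=0$ unless $x\sim y$, in which case $W_{x,y}$ is $1$, $2$ or $6$ according as $x$ has three, two or one distinct entries.

For $U\in U(d)$ and a finite set $\X\subset U(d)$, define
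\[
\Ad_U(M)=U^{\otimes3}M(U^*)^{\otimes3},\qquad
\T_\X=\frac1{|\X|}\sum_{U\in\X}\Ad_U,\qquad
\T=\int_{U(d)}\Ad_U\,dU .
\]
We call $M$ \emph{stable} if $\Ad_U(M)=M$ for every $U\in U(d)$.
The stable operators form an algebra that contains every $W_\sigma$, and $\T$ is a projection onto this algebra.

\begin{defn}
A finite set $\X\subset U(d)$ is a \emph{unitary $3$-design} if $\T_\X=\T$.
\end{defn}

\begin{lemma}\label{lem:range}
Let $\mathcal S$ be a convex combination of maps $\Ad_U$. If $\mathcal S(M)$ is stable for every $M$, then $\mathcal S=\T$.
\end{lemma}

\begin{proof}
Invariance of Haar measure gives $\T\mathcal S=\T$, while the hypothesis gives $\T\mathcal S=\mathcal S$.
\end{proof}

\subsection{Designs of bases}
We identify an orthonormal basis with the unitary matrix having those columns.
Put $\Delta=\sum_{k\in\Omega}(e_ke_k^*)^{\otimes3}$. Then $\Ad_V(\Delta)$ is the sum of $(vv^*)^{\otimes3}$ over the columns $v$ of $V$.

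\begin{defn}
Unitaries $V_1,\dotsc,V_n$ with weights $w_1,\dotsc,w_n>0$ form a \emph{basis $3$-design} if $\sum_i w_i\Ad_{V_i}(\Delta)$ is a multiple of $W$.
\end{defn}

Equivalently, the columns form a weighted projective $3$-design. The property is unaffected by rescaling all of the weights, or by multiplying any $V_i$ on the right by a diagonal unitary.

\subsection{Toric designs}
A finite group $\D$ of diagonal unitaries is a \emph{toric $3$-design} if
\begin{equation}\label{eq:toric}
\T_\D(E_{x,y})=\one[x\sim y]\,E_{x,y}\qquad(x,y\in\Omega^3).
\end{equation}
Such groups arise from sets of integers with distinct triple sums, as in~\cite{IMEG}.
We will need control over the order of the group, so we include a standard power-sum construction.

For the rest of the paper, fix a prime $p$ with $d<p<2d$.
Since $p>3$, Newton's identities show that for $x,y\in\{0,\dotsc,d-1\}^3$,
\begin{equation}\label{eq:newton}
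\sum_i x_i^r\equiv\sum_i y_i^r \pmod p\quad\text{for }r=1,2,3
\qquad\Longrightarrow\qquad x\sim y.
\end{equation}

\begin{lemma}\label{lem:toric}
For every integer $N\geq108d^3$, there is a cyclic toric $3$-design $\D_N$ of order $N$ that contains no scalar matrix other than $I$.
\end{lemma}

\begin{proof}
Take $\Omega=\{0,\dotsc,d-1\}$. Writing $[\,\cdot\,]$ for the least nonnegative residue modulo $p$, set
\[
n_k=k+3d\,[k^2-k]+9dp\,[k^3-k]\qquad(k\in\Omega),
\]
and let $\D_N$ be generated by the diagonal matrix with entries $\exp(2\pi i n_k/N)$.
As $n_0=0$ and $n_1=1$, this group has order $N$ and no nontrivial scalars.

Averaging over $\D_N$ fixes $E_{x,y}$ if $\sum_i n_{x_i}\equiv\sum_i n_{y_i}\pmod N$, and annihilates it otherwise.
The congruence clearly holds when $x\sim y$. Conversely, suppose it holds.
Both sides lie in $[0,27dp^2)\subset[0,N)$, so they are equal.
Reducing modulo $3d$ gives $\sum_i x_i=\sum_i y_i$.
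Subtracting these terms, dividing by $3d$ and reducing modulo $3p$ gives $\sum_i[x_i^2-x_i]=\sum_i[y_i^2-y_i]$, and then the cubic terms agree as well.
By~\eqref{eq:newton}, $x\sim y$.
\end{proof}

\section{Unitary designs and triply transitive groups}

Let $G$ be a group of permutations of $\Omega$, which we identify with permutation matrices.
If $G$ is triply transitive, then it has just five orbits on $\Omega^3$, one for each pattern of equalities among the coordinates.
The next theorem exploits this.

\begin{theorem}\label{thm:lift}
Let $G$ be triply transitive on $\Omega$, let $\D_1,\dotsc,\D_n$ be toric $3$-designs, and let $V_1,\dotsc,V_n$ be unitaries with positive weights $w_i$ that sum to one. Then
\begin{equation}\label{eq:lift}
\sum_{i=1}^n w_i\Ad_{V_i}\T_G\,\T_{\D_i}=\T
\end{equation}
if and only if the weighted unitaries $V_i$ form a basis $3$-design.
\end{theorem}

\begin{proof}
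Write $\mathcal S$ for the left side of~\eqref{eq:lift}, and put $\mathcal V=\sum_i w_i\Ad_{V_i}$.
First, suppose we have a basis $3$-design.
By Lemma~\ref{lem:range}, it is enough to show that each $\mathcal S(E_{x,y})$ is stable.
If $x\not\sim y$, it vanishes by~\eqref{eq:toric}.
Otherwise, $E_{x,y}=E_{x,x}W_\sigma$ for some $\sigma$. Since $W_\sigma$ commutes with every $U^{\otimes3}$,
\[
\mathcal S(E_{x,y})=\mathcal V\bigl(\T_G(E_{x,x})\bigr)\,W_\sigma .
\]

For $1\leq j<k\leq3$, let $\Delta_{jk}$ be the sum of $E_{z,z}$ over all $z\in\Omega^3$ with $z_j=z_k$.
The operator $\T_G(E_{x,x})$ is a multiple of the sum of $E_{z,z}$ over the orbit of $x$, and the five orbit sums are
\[
\Delta,\qquad \Delta_{12}-\Delta,\qquad\Delta_{13}-\Delta,\qquad\Delta_{23}-\Delta,\qquad
I-\Delta_{12}-\Delta_{13}-\Delta_{23}+2\Delta .
\]
Hence, we only need to check that $\mathcal V(I)$, $\mathcal V(\Delta)$ and $\mathcal V(\Delta_{jk})$ are stable.
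The first equals $I$, and the second is a multiple of $W$.
For the third, trace out the last tensor factor of $\mathcal V(\Delta)$ and replace it with the identity.
This operation sends $(vv^*)^{\otimes3}$ to $(vv^*)^{\otimes2}\otimes I$ for each unit vector $v$, and it sends $W$ to $(d+2)(I+W_{(12)})$.
Therefore, $\mathcal V(\Delta_{12})$ is a multiple of $I+W_{(12)}$. The other two pairs follow by symmetry.

In the other direction, $\Delta$ is fixed by $\T_G$ and by each $\T_{\D_i}$, so~\eqref{eq:lift} implies that $\mathcal V(\Delta)$ is stable.
It is also self-adjoint with range in the symmetric tensors, on which $U(d)$ acts irreducibly. By Schur's lemma, it is a multiple of $W$.
\end{proof}

The toric design in Theorem~\ref{thm:lift} may vary with the basis. We use this freedom to remove the weights.

\begin{cor}\label{cor:lift}
Suppose $d-1$ is a prime power, and that $V_1,\dotsc,V_n\in U(d)$ form a basis $3$-design with integer weights $N_1,\dotsc,N_n\geq108d^3$.
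Then there is a unitary $3$-design in $U(d)$ with exactly
\[
d(d-1)(d-2)\sum_{i=1}^nN_i
\]
elements, no two of which are scalar multiples of each other.
\end{cor}

\begin{proof}
Let $G=\PGL_2(\F_{d-1})$, acting on the $d$ points of the projective line.
This action is triply transitive, and $|G|=d(d-1)(d-2)$.
For diagonal unitaries $Z_1,\dotsc,Z_n$, consider the products
\[
V_iZ_i\,g\,D\qquad(1\leq i\leq n,\ g\in G,\ D\in\D_{N_i}).
\]
For fixed $i$, they are distinct modulo scalars by Lemma~\ref{lem:toric}.
Once $Z_1,\dotsc,Z_{i-1}$ are chosen, only finitely many $Z_i$ modulo scalars make one of these products proportional to one with a smaller index. We choose each $Z_i$ to avoid them.
If $\X$ is the resulting set, then $\T_\X$ is the left side of~\eqref{eq:lift} for the basis $3$-design $\{V_iZ_i\}$, with $w_i=N_i/\sum_jN_j$. Thus, $\T_\X=\T$.
\end{proof}

\begin{rem}
This is where strength three is special.
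A partition of three coordinates has at most one block that is not a singleton, so every orbit sum is governed by one basis vector at a time.
With four coordinates, the pattern $z_1=z_2$, $z_3=z_4$ imposes a condition on pairs of vectors from the same basis.
\end{rem}

\section{Unitary $3$-designs from quadratic residues}

In this section, $q$ is an odd prime power, $d=q+1$, and $\Omega=\F_q\cup\{\infty\}$. We prove the following.

\begin{theorem}\label{thm:nine}
For every odd prime power $q$ and $d=q+1$, there is a unitary $3$-design in $U(d)$ with fewer than $2592\,d^9$ elements.
\end{theorem}

Each of our basis vectors will have constant modulus on its support, and that support will be all of $\Omega$, half of $\Omega$, or a single point.
We arrange the phases first, and then the supports.

\begin{lemma}\label{lem:flat}
For each nonempty $S\subset\Omega$, there are $3p^2$ orthonormal bases of $\C^S$ such that the average of $(vv^*)^{\otimes3}$ over all of their vectors is the matrix
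\[
(\Phi_S)_{x,y}=|S|^{-3}\,\one[x\in S^3\text{ and }x\sim y].
\]
\end{lemma}

\begin{proof}
Identify $S$ with $\{0,\dotsc,m-1\}$. For $j\in\{0,1,2\}$ and $b,c\in\Z/p\Z$, take the basis
\[
v_k(u)=\frac1{\sqrt m}\exp\left(2\pi i\left(\frac{(3k+j)u}{3m}+\frac{bu^2+cu^3}{p}\right)\right)\qquad(0\leq k,u<m).
\]
It is the Fourier basis multiplied by a diagonal unitary, so it is orthonormal.
As $j$ and $k$ vary, $3k+j$ runs through all residues modulo $3m$.
Consequently, the average of $\prod_i v(x_i)\overline{v(y_i)}$ is $m^{-3}$ if the sums of $x$ and $y$ agree modulo $3m$ and their sums of squares and of cubes agree modulo $p$, and it is zero otherwise.
The first congruence forces $\sum_ix_i=\sum_iy_i$, so the claim follows from~\eqref{eq:newton}.
\end{proof}

The supports come from Paley's classical construction.
Let $\eta$ be the quadratic character of $\F_q$.
For $a\in\F_q$ and $\epsilon=\pm1$, define $\delta_{a,\epsilon}\colon\Omega\to\{\pm1\}$ by
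\[
\delta_{a,\epsilon}(\infty)=1,\qquad\delta_{a,\epsilon}(a)=-1,\qquad\delta_{a,\epsilon}(u)=\epsilon\,\eta(u-a)\quad(u\neq a,\infty).
\]
Each of these $2q$ functions splits $\Omega$ into two halves of size $d/2$.

\begin{lemma}\label{lem:paley}
Choose $(a,\epsilon)$ uniformly, and then choose one of the two halves uniformly.
The probability $\pi_r$ that this half contains $r$ given distinct points is
\[
\pi_1=\frac12,\qquad\pi_2=\frac{d-2}{4(d-1)},\qquad\pi_3=\frac{d-4}{8(d-1)}.
\]
\end{lemma}

\begin{proof}
We claim that $\sum_{a,\epsilon}\delta_{a,\epsilon}(u)\delta_{a,\epsilon}(v)=-2$ whenever $u\neq v$.
If $v=\infty$, then the terms with $a\neq u$ cancel between the two signs, and the two remaining terms equal $-1$.
If $u,v\in\F_q$, then the terms with $a\in\{u,v\}$ cancel, and the others sum to $2\sum_a\eta((u-a)(v-a))=-2$.
Thus, $\delta(u)\delta(v)$ has mean $-1/q$.

The indicator that $u,v$ lie in a common half is $\frac12(1+\delta(u)\delta(v))$.
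The indicator that $u,v,w$ do is $\frac14(1+\delta(u)\delta(v)+\delta(u)\delta(w)+\delta(v)\delta(w))$.
Taking means and halving gives $\pi_2$ and $\pi_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nine}]
We use three families of orthonormal bases of $\C^\Omega$.
\begin{enumerate}
\item[(i)] For each of the $2q$ splittings $\Omega=S\sqcup S'$, pair the $3p^2$ bases of $\C^S$ from Lemma~\ref{lem:flat} with those of $\C^{S'}$, and take the union of each pair. Give each of these $6qp^2$ bases weight $d$.
\item[(ii)] Give each of the $3p^2$ bases from Lemma~\ref{lem:flat} with $S=\Omega$ weight $8d$.
\item[(iii)] Give the standard basis weight $12p^2$.
\end{enumerate}
The total weights of the three families are $6p^2$ times $d(d-1)$, $4d$ and $2$, respectively.
Hence, $\sum_iw_i\Ad_{V_i}(\Delta)=6p^2d\cdot M$, where
\[
M=d(d-1)\,\mathbb E[\Phi_S]+4d\,\Phi_\Omega+\frac2d\,\Delta
\]
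and $S$ is the random half of Lemma~\ref{lem:paley}.
We have $M_{x,y}=0$ unless $x\sim y$. If $x\sim y$ and $x$ has $r$ distinct entries, then
\[
M_{x,y}=\frac{8(d-1)\pi_r+4}{d^2}+\frac2d\,\one[r=1]
=\begin{cases}1/d,&\text{if }r=3;\\ 2/d,&\text{if }r=2;\\ 6/d,&\text{if }r=1.\end{cases}
\]
Thus, $M=W/d$, and we have a basis $3$-design.

Every weight is an integer that is at least $d$, and the weights sum to $6p^2(d+1)(d+2)$.
After multiplying them by $108d^2$, we may apply Corollary~\ref{cor:lift}. The resulting design has
\[
648\,p^2d^3(d^2-1)(d^2-4)<2592\,d^9
\]
elements.
\end{proof}

\section{An identity for cuspidal representations}

The basis $3$-design above has $\Theta(d^3)$ bases. We now work toward one with $\Theta(d^2)$ bases.
In this section, $q$ is any odd prime power, $\Gamma=\PGL_2(\F_q)$, and $B\subset\Gamma$ is the upper triangular subgroup.
We index coordinates by $\Omega=\F_q^\times$.

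Write $\Nm$ and $\Tr$ for the norm and trace from $\F_{q^2}$ to $\F_q$, and write $\bar z=z^q$ for $z\in\F_{q^2}$.
Fix a nontrivial additive character $\psi$ of $\F_q$, and a character $\theta$ of $\F_{q^2}^\times$ that is trivial on $\F_q^\times$ and satisfies $\theta^2\neq1$.
Since $\theta(z/\bar z)=\theta(z)^2$, the character $\theta$ is nontrivial on the elements of norm one. Therefore,
\begin{equation}\label{eq:circle}
\sum_{\Nm z=c}\theta(z)=0\qquad(c\in\F_q^\times).
\end{equation}

We quote the following standard description of the cuspidal representation attached to $\theta$; see~\cite{PS} or~\cite[\S4.1]{Bump}.

\begin{prop}\label{prop:kirillov}
There is a unitary representation $\pi$ of $\Gamma$ on $\C^\Omega$ with entries
\begin{align}
\pi\begin{pmatrix}\alpha&\beta\\0&1\end{pmatrix}_{x,y}&=\psi(\beta x)\,\one[y=\alpha x],\label{eq:borel}\\
\pi\begin{pmatrix}\alpha&\beta\\1&\delta\end{pmatrix}_{x,y}&=-\frac1q\,\psi(\alpha x+\delta y)\sum_{\Nm z=xy(\alpha\delta-\beta)}\theta(z)\,\psi(-\Tr z)\label{eq:bigcell}
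\end{align}
for $x,y\in\Omega$. Its restriction to $B$ is irreducible.
At a nonscalar matrix, its character equals $-1$ if there is a repeated eigenvalue, $0$ if there are two eigenvalues in $\F_q$, and $-\theta(\lambda)-\theta(\lambda)^{-1}$ if there is an eigenvalue $\lambda\notin\F_q$.
\end{prop}

Each nonzero traceless $2\times2$ matrix $J$ over $\F_q$ satisfies $J^2=\kappa I$ for some $\kappa\in\F_q$.
The invertible elements of $\F_qI+\F_qJ$, modulo scalars, form an abelian subgroup $A\subset\Gamma$ that depends only on the line spanned by $J$.
Let $\mathcal A$ be the collection of these $q^2+q+1$ subgroups. Every nonidentity element of $\Gamma$ lies in exactly one of them.
There are three types:
\begin{center}
\begin{tabular}{l|c|c|l}
$\kappa$ & $|A|$ & number & restriction of $\pi$ to $A$\\\hline
nonzero square & $q-1$ & $q(q+1)/2$ & regular\\
zero & $q$ & $q+1$ & regular minus trivial\\
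nonsquare & $q+1$ & $q(q-1)/2$ & regular minus $\theta\oplus\theta^{-1}$
\end{tabular}
\end{center}
The last column is read off from the character of $\pi$. In particular, every one of these restrictions is multiplicity free.

The rest of the section is devoted to the following identity.

\begin{theorem}\label{thm:identity}
For $A\in\mathcal A$, let $R_A$ be the sum of $\pi(a)\otimes\pi(b)\otimes\pi(c)$ over all $a,b,c\in A$ with $abc=1$. Then
\[
\sum_{A\in\mathcal A}R_A=q^2\,W.
\]
\end{theorem}

The proof rests on one exponential sum, which we evaluate first.
Fix $x,y\in\Omega^3$ with a common sum $\tau=\sum_ix_i=\sum_iy_i$, and put
\[
X=x_1x_2x_3,\qquad Y=y_1y_2y_3,\qquad h_i=\tau-x_i-y_i .
\]
Below, $(i,j,k)$ runs over the cyclic shifts of $(1,2,3)$. Define
\begin{equation}\label{eq:S}
S(x,y)=\sum_{u\in(\F_q^\times)^3}\ \sum_{\substack{z\in(\F_{q^2}^\times)^3\\ \Nm z_i=x_iy_iu_ju_k}}\theta(z_1z_2z_3)\,\psi\Bigl(\sum_{i}(h_iu_i-\Tr z_i)\Bigr).
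\end{equation}
We say that $y$ is a \emph{rotation} of $x$ if it equals $(x_2,x_3,x_1)$ or $(x_3,x_1,x_2)$.

\begin{lemma}\label{lem:sum}
With notation as above,
\[
S(x,y)=q^3\,\one[X=Y]-q^4\,\one[y\text{ is a rotation of }x].
\]
\end{lemma}

\begin{proof}
The idea is to turn~\eqref{eq:S} into a Gauss sum for a Hermitian form.
Each $u_i$ can be written as $\Nm w_i$ in $q+1$ ways. Given such a choice, substitute $z_i=\zeta_iw_j\bar w_k$.
The constraint becomes $\Nm\zeta_i=x_iy_i$, and $\theta(z_1z_2z_3)=\theta(Z)$ for $Z=\zeta_1\zeta_2\zeta_3$, because $\theta$ is trivial on $\F_q^\times$.
The argument of $\psi$ becomes
\[
\sum_i\bigl(h_i\Nm w_i-\Tr(\zeta_iw_j\bar w_k)\bigr)=\bar w^{\mathsf T}H_\zeta\, w,
\qquad
H_\zeta=\begin{bmatrix}h_1&-\bar\zeta_3&-\zeta_2\\-\zeta_3&h_2&-\bar\zeta_1\\-\bar\zeta_2&-\zeta_1&h_3\end{bmatrix}.
\]
We may extend the sum from $w\in(\F_{q^2}^\times)^3$ to all $w\in\F_{q^2}^3$.
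Indeed, if $w_i=0$, then the form does not involve $\zeta_j$, and summing over $\zeta_j$ gives zero by~\eqref{eq:circle}.

A Hermitian form over $\F_{q^2}$ can be diagonalized, and $\sum_{v\in\F_{q^2}}\psi(c\Nm v)$ equals $-q$ for $c\in\F_q^\times$ and $q^2$ for $c=0$. Consequently,
\begin{equation}\label{eq:gauss}
S(x,y)=\frac{q^6}{(q+1)^3}\sum_{\Nm\zeta_i=x_iy_i}\theta(Z)\,(-q)^{-\rank H_\zeta}.
\end{equation}

Next, we find the rank. Substituting $x_3=\tau-x_1-x_2$ and $y_3=\tau-y_1-y_2$ and expanding verifies the identities
\begin{align}
h_ih_j-x_ky_k&=(x_j-y_i)(x_i-y_j),\label{eq:minor}\\
h_1h_2h_3-\sum_ih_ix_iy_i&=-(X+Y).\label{eq:cubic}
\end{align}
By~\eqref{eq:cubic}, $\det H_\zeta=-(X+Y+\Tr Z)$. Since $\Nm Z=XY$, this gives
\[
X\det H_\zeta=-\Nm(X+Z).
\]
Thus, $H_\zeta$ is singular precisely when $Z=-X$, and that value of $Z$ occurs precisely when $X=Y$.
When it does, it occurs for $(q+1)^2$ triples $\zeta$, and $\theta(Z)=1$.

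Suppose $H_\zeta$ is singular. It is nonzero, and the rank of a Hermitian matrix is the largest size of a nonvanishing principal minor.
Hence, its rank $\rho$ equals $1$ if all three expressions in~\eqref{eq:minor} vanish, and equals $2$ otherwise.
Reading indices modulo $3$, they vanish when, for each $i$, either $y_i=x_{i+1}$ or $y_{i+1}=x_i$.
In that case one of the two alternatives holds for two values of $i$, and then it holds for the third because $x$ and $y$ have the same sum.
So $\rho=1$ if and only if $y$ is a rotation of $x$.

Finally, $\sum_\zeta\theta(Z)=0$ by~\eqref{eq:circle}, so we may subtract $(-q)^{-3}$ from the last factor in~\eqref{eq:gauss}.
Only the singular terms survive. We obtain $S(x,y)=0$ if $X\neq Y$, and otherwise
\[
S(x,y)=\frac{q^6}{q+1}\left((-q)^{-\rho}+q^{-3}\right)=\begin{cases}q^3,&\text{if }\rho=2;\\ q^3-q^4,&\text{if }\rho=1.\end{cases}
\]
A rotation of $x$ automatically has $X=Y$, so this is the desired formula.
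\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
Given $x,y\in\Omega^3$, let $X$ and $Y$ be the products of their entries, and let $\varepsilon_{x,y}=\one[\sum_ix_i=\sum_iy_i]$.

First, consider the $q+1$ subgroups contained in $B$.
One of them is unipotent, and by~\eqref{eq:borel} it contributes $q^2\Delta$.
The others are the conjugates of the diagonal subgroup by $\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)$, $\beta\in\F_q$.
The diagonal subgroup contributes $\one[X=Y]$ to the $(x,y)$ entry, and conjugation multiplies this entry by $\psi(\beta\sum_i(x_i-y_i))$. Summing over $\beta$,
\begin{equation}\label{eq:part1}
\sum_{A\subset B}(R_A)_{x,y}=q^2\Delta_{x,y}+q\,\varepsilon_{x,y}\one[X=Y].
\end{equation}

The remaining $q^2$ subgroups correspond to
\[
J=\begin{bmatrix}m&\kappa-m^2\\1&-m\end{bmatrix}\qquad(m,\kappa\in\F_q),
\]
and their nonidentity elements partition $\Gamma\setminus B$.
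The triples $(1,1,1)$ contribute $q^2I$.
For triples in which exactly one entry is the identity, we use Schur orthogonality on both $\Gamma$ and $B$. It shows that $\sum_{g\notin B}\pi(g)\otimes\pi(g^{-1})$ is the swap operator times
\[
\frac{|\Gamma|-|B|}{q-1}=q(q+1)-q=q^2 .
\]
Altogether, the triples that contain the identity contribute
\begin{equation}\label{eq:part2}
q^2\left(I+W_{(12)}+W_{(13)}+W_{(23)}\right).
\end{equation}

Every other triple has a unique representative $(J+s_1I,\,J+s_2I,\,J+s_3I)$ with $s_i\in\F_q$.
The product of these matrices is scalar if and only if $\kappa=-(s_1s_2+s_2s_3+s_3s_1)$.
In that case, put $u_i=s_j+s_k$, so that
\[
\det(J+s_iI)=s_i^2-\kappa=u_ju_k .
\]
Since $q$ is odd, $s\mapsto u$ is a bijection, and the triples in question are parametrized by $m\in\F_q$ and $u\in(\F_q^\times)^3$.
By~\eqref{eq:bigcell},
\[
\pi(J+s_iI)_{x_i,y_i}=-\frac1q\,\psi\bigl(m(x_i-y_i)+s_i(x_i+y_i)\bigr)\sum_{\Nm z_i=x_iy_iu_ju_k}\theta(z_i)\,\psi(-\Tr z_i).
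\]
Multiply these over $i$. The sum over $m$ produces the factor $q\,\varepsilon_{x,y}$.
When $\varepsilon_{x,y}=1$, the relation $s_i=\frac12(u_1+u_2+u_3)-u_i$ gives $\sum_is_i(x_i+y_i)=\sum_ih_iu_i$.
Hence, these triples contribute $-q^{-2}S(x,y)$ when $\varepsilon_{x,y}=1$, and nothing otherwise. By Lemma~\ref{lem:sum}, their contribution is
\begin{equation}\label{eq:part3}
-q\,\varepsilon_{x,y}\one[X=Y]+q^2\,\one[y\text{ is a rotation of }x].
\end{equation}

The terms involving $\one[X=Y]$ in~\eqref{eq:part1} and~\eqref{eq:part3} cancel.
The two rotations of $x$ coincide exactly when $x$ is constant, and so
\[
\Delta_{x,y}+\one[y\text{ is a rotation of }x]=\left(W_{(123)}+W_{(132)}\right)_{x,y}.
\]
Adding~\eqref{eq:part2} completes the proof.
\end{proof}

\section{Unitary $3$-designs from cuspidal representations}

We retain the notation of Section~5, with $d=q-1\geq4$.
For each $A\in\mathcal A$, let $V_A$ be an orthonormal basis of common eigenvectors for $\pi(A)$.

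\begin{prop}\label{prop:eigen}
The $q^2+q+1$ bases $V_A$, with weights $|A|^2$, form a basis $3$-design in $\C^{q-1}$.
\end{prop}

\begin{proof}
Write $\pi(a)=\sum_v\chi_v(a)\,vv^*$ for $a\in A$, where $v$ runs over the columns of $V_A$.
The characters $\chi_v$ are distinct, since the restriction of $\pi$ to $A$ is multiplicity free. Therefore,
\[
\sum_{a,b\in A}\chi_{v}(a)\chi_{v'}(b)\chi_{v''}(ab)^{-1}=|A|^2\,\one[v=v'=v''],
\]
and so $R_A=|A|^2\Ad_{V_A}(\Delta)$. Now apply Theorem~\ref{thm:identity}.
\end{proof}

\begin{theorem}\label{thm:eight}
If $d-1$ and $d+1$ are both odd prime powers, then there is a unitary $3$-design in $U(d)$ with exactly
\[
108\,d^2(d+1)^2(d^2-1)(d^2-4)=(108+o(1))\,d^8
\]
elements.
\end{theorem}

\begin{proof}
Take $q=d+1$ in Proposition~\ref{prop:eigen}, and rescale the weights to $N_A=108d\,|A|^2$. Each is at least $108d^3$.
From the table in Section~5,
\[
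\sum_{A\in\mathcal A}|A|^2=q^3(q+1)=(d+1)^3(d+2),
\]
and the theorem follows from Corollary~\ref{cor:lift}.
\end{proof}

\begin{example}
Theorem~\ref{thm:eight} applies to $d=4,6,8,10,12,18,24,26,28,30$, and more generally to the midpoint of every pair of twin primes.
When $d=6$, we take $q=7$ and obtain $57$ bases, of which $28$ have weight $36$, eight have weight $49$, and $21$ have weight $64$.
These are combined with the action of $\PGL_2(\F_5)$ on six points.
We have not optimized the constants in our theorems, so their advantage over~\cite{RS} is asymptotic.
\end{example}

\begin{rem}
The exponent $8$ is the limit of this method, in the sense that each factor in Theorem~\ref{thm:eight} has optimal order.
A triply transitive group has at least $d(d-1)(d-2)$ elements.
A toric $3$-design has at least $\binom d2(d-2)$ elements, since the characters $D\mapsto D_{aa}D_{bb}\overline{D_{cc}}$, with $a,b,c$ distinct and $\{a,b\}$ unordered, are pairwise different on it.
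By Theorem~\ref{thm:lift}, the bases must form a basis $3$-design. A weighted projective $3$-design has at least $d^2(d+1)/2$ vectors~\cite{Scott}, so at least $d(d+1)/2$ bases are required.
Any closer approach to $d^6$ must therefore abandon the independence of the three factors, or the factorization itself.
\end{rem}

\end{document}
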